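\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\MPC}{\mathrm{MPC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1:}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{\underline{Claim #1}:}}

\begin{document}

\title{Disclosure in Search Markets with\\ Arbitrary Priors and Search Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms compete by disclosing information to consumers who search sequentially, some of them at no cost. This paper shows that the game has exactly one symmetric equilibrium for every number of firms, every bounded prior, and every distribution of the remaining search costs. The previous result required two cost types and a convexity condition on the prior. For atomless priors with full support, an explicit inequality determines whether consumers with positive costs ever visit a second firm. If the cost distribution also has finitely many changes of curvature and finite slope at zero, the equilibrium converges as the market grows to a solution of a linear program. The limit is full disclosure exactly when the cost distribution is concave. It is no disclosure exactly when that distribution lies strictly above its tangent at zero, as it does with lognormal costs.

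\medskip
\textbf{JEL Classifications: D43, D83, L13}

\textbf{Keywords: information design, consumer search, equilibrium uniqueness}
\end{abstract}

\begin{flushleft}\dots a wealth of information creates a poverty of attention.\end{flushleft}
\begin{flushright}--- Herbert Simon, \textit{Designing Organizations for an Information-Rich World}\end{flushright}

\section{Introduction}

Many sellers compete for customers through previews, samples, and free trials. Their audiences are mixed. Some consumers inspect every option, others settle for the first acceptable one, and most lie somewhere in between. A revealing preview helps a seller with the first group, but it risks sending the others on to a rival.

\citet{BK} analyze this tradeoff with two types: \emph{selective} consumers, who search for free, and \emph{casual} consumers, who share one positive search cost. They prove that a unique symmetric equilibrium exists when the prior $F$ has a bounded continuous density and $F^{n-1}$ is strictly convex, where $n$ is the number of firms. They also find a paradox of choice: casual consumers search in small markets but not in large ones. For richer cost distributions they construct one equilibrium, provided that $n$ is large and casual costs are bounded away from zero. They leave open the case in which costs extend to zero and their density is not decreasing.

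This paper removes the restrictions on the prior and on costs. Provided some consumers are selective, a symmetric equilibrium always exists and is unique (Proposition \ref{p:unique}). Both distributions may have atoms, gaps, or singular parts. The selective consumers cannot be dispensed with, because without them there can be a continuum of equilibria \citep{HH}.

The key is to index a firm's realizations by the search cost of the consumer who is just willing to stop there. In this variable, the equilibrium is the running maximum of a concave function divided by the cost distribution (Proposition \ref{p:structure}). Two different equilibria would have to cross infinitely often, and we show that such crossings can neither begin nor end.

The characterization also determines the effect of competition. Proposition \ref{p:paradox} gives the exact market size at which casual consumers stop searching, and the exact condition for that size to be finite. Proposition \ref{p:limit} identifies the large-market limit, including the case left open above. Competition can lead to either extreme. With exponential casual costs the limit is full disclosure. With lognormal casual costs it is no disclosure, however large the share of selective consumers.

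\paragraph{Related Literature.} The model is that of \citet{BK}, who adapt \citet{Stahl}. Without search frictions, the equilibrium is characterized by \citet{HKB} for continuous priors and by \citet{AK} for finitely many states. With a single positive cost, disclosure is subject to a Diamond paradox \citep{W21,AW}. \citet{HH} study smooth cost distributions, mainly without selective consumers, and find a continuum of upper-censorship equilibria. With selective consumers and a decreasing cost density, they show that full disclosure is an equilibrium in large markets. Their minimum average density is a close relative of the constant $\underline k$ in Proposition \ref{p:paradox}. \citet{W26} proves existence in related competitions over distributions, without search. \citet{Du} study information that is provided before search takes place.

We borrow several tools. The payoff function under heterogeneous costs is derived by \citet{HH}. Describing a signal by its incremental benefit of search follows \citet{DH}. The convex multiplier is due to \citet{DM}; see also \citet{DK}. We construct it directly, since our payoff need not meet their regularity conditions.

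\section{Setup}

\paragraph{Market.} There are $n\ge2$ firms and a unit mass of consumers, each of whom chooses one product. Valuations are i.i.d.\ across products and consumers, with a nondegenerate distribution $F$ of bounded support and mean $\mu$. We normalize the smallest and largest points of the support to $0$ and $1$. A firm maximizes the probability that it is chosen.

\paragraph{Information Design.} Firms simultaneously choose distributions of posterior means from $\MPC(F)$, the set of mean-preserving contractions of $F$. This set is convex and weakly compact. A consumer learns a firm's choice, and her realization from it, only by visiting.

\paragraph{Search Costs.} Costs per visit follow an arbitrary distribution $K$ on $[0,\infty)$ with
\[
\kappa_0\equiv K(0)>0 .
\]
Consumers with zero cost are selective and visit every firm. The others are casual. We write $\kappa(c)\equiv K(c-)$ for $c>0$ and $\kappa(0)\equiv\kappa_0$. Thus $\kappa$ is nondecreasing and left-continuous, with values in $[\kappa_0,1]$.

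\paragraph{Equilibrium.} As in \citet{BK}, we study symmetric pure-strategy equilibria with passive beliefs. Consumers search in uniformly random order with free recall, and they visit at least one firm. Casual consumers stop when indifferent. Ties between products are broken uniformly.

\section{Preliminary Analysis}

\paragraph{Optimal Search.} Suppose consumers expect $G\in\MPC(F)$, and let
\[
c_G(v)\equiv\int (x-v)^+\,dG(x).
\]
A consumer with cost $s>0$ stops at the first realization weakly above her reservation value $r_G(s)$, which solves $c_G(r)=s$ \citep{Weitzman}. Let $r_G(0)$ be the top of the support of $G$. The function $r_G$ is continuous, convex and strictly decreasing, and it equals $\mu-s$ for $s\ge\mu$. It determines $G$.

A distribution with mean $\mu$ belongs to $\MPC(F)$ if and only if $r_G\le r_F$, and a higher $r_G$ means a more informative signal. A \emph{slack interval} of $G$ is a connected component of $\{c\in(0,\mu):r_G(c)<r_F(c)\}$.

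\paragraph{Firm's Decision.} Let $\eta(q)\equiv\frac1n(1+q+\dots+q^{n-1})$. Let $T_G(v)$ be the probability that $v$ beats $n-1$ draws from $G$ under uniform tie-breaking. It equals $G(v)^{n-1}$ unless $v$ is an atom. A consumer with cost $s$ chooses a firm whose realization is $v$ with probability
\[
u^s_G(v)=\begin{cases}\eta\big(G(r_G(s)-)\big)&\text{if } s>0\text{ and }v\ge r_G(s),\\ T_G(v)&\text{otherwise.}\end{cases}
\]
Each $u^s_G$ is nondecreasing. Put $u_G\equiv\int u_G^s\,dK(s)$. Symmetry gives $\int u_G\,dG=1/n$, so $G$ is an equilibrium if and only if
\begin{equation}\label{eq:eq}
\int u_G\,dH\le 1/n\qquad\text{for all }H\in\MPC(F).
\end{equation}

The payoff $u_G$ involves the stopping behavior of every type. Its upper tail is much simpler. Define
\[
W(q)\equiv\frac{1-q^n}{n}-(1-q)q^{n-1},\qquad\text{so that}\quad W'(q)=-(n-1)(1-q)q^{n-2}.
\]
The function $W$ decreases strictly from $W(0)=1/n$ to $W(1)=0$.

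\begin{lemma}\label{l:tail}(Tail Payoffs). If $G$ has no atom in $[0,1)$, then for $0\le v<r_G(0)$,
\[
\int\big(u_G(x)-u_G(v)\big)^+dG(x)=\kappa\big(c_G(v)\big)\,W\big(G(v)\big).
\]
\end{lemma}

\begin{proof}
If $s\ge c_G(v)$, then $u_G^s$ is constant on $[v,1]$ and contributes nothing. The other consumers have mass $\kappa(c_G(v))$, and for them $u^s_G(v)=G(v)^{n-1}$. Such a consumer ends up with a realization above $v$ exactly when some firm has one. Hence $\int_{(v,1]}u_G^s\,dG=(1-G(v)^n)/n$. Subtracting $(1-G(v))G(v)^{n-1}$ leaves $W(G(v))$.
\end{proof}

\section{Equilibrium Information Disclosure}

Suppose $G$ has no atom in $[0,1)$. For $c\in(0,\mu]$, define
\[
q_G(c)\equiv G(r_G(c)),\qquad w_G(c)\equiv W(q_G(c)),
\]
and extend both to $c=0$ by continuity, so that $q_G(0)=G(1-)$. Here $q_G(c)$ is the probability that a consumer with cost $c$ walks away from a firm. The function $w_G$ is continuous and nondecreasing, with $w_G(\mu)=1/n$. It determines $G$, because $r_G'=-1/(1-q_G)$ and $r_G(\mu)=0$.

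\begin{proposition}\label{p:structure}(Structure of Disclosure). Let $G$ be an equilibrium. Then $G$ has no atom in $[0,1)$, and there is a continuous, nonnegative, nondecreasing, concave function $\Lambda$ on $[0,\mu]$ such that:
\begin{itemize}
\item[(E1)] $\displaystyle w_G(c)=\max\Big\{w_G(0),\ \sup_{0<s\le c}\frac{\Lambda(s)}{\kappa(s)}\Big\}$ for all $c\in(0,\mu]$;
\item[(E2)] $\Lambda$ is affine on every slack interval of $G$;
\item[(E3)] $\Lambda(0)=0$, unless $G$ and $F$ have the same positive mass at $1$.
\end{itemize}
\end{proposition}

If $F$ has no atom at $1$, then $w_G(0)=\Lambda(0)=0$. The slope of $\Lambda$ at $c$ is the shadow value of raising a posterior mean located at $r_G(c)$. Condition (E1) says that $G$ places mass only where $\Lambda/\kappa$ sets a new record. When $\kappa$ rises quickly, the ratio falls, and firms leave a gap in the support. The gap that \citet{BK} find below the reservation value is the case in which $\kappa$ jumps once.

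Our main result is the following.

\begin{proposition}\label{p:unique}(Existence and Uniqueness). For every $n\ge2$, every $F$, and every $K$ with $K(0)>0$, there is exactly one symmetric equilibrium. It is the only $G\in\MPC(F)$ that satisfies the conditions of Proposition \ref{p:structure}.
\end{proposition}

To see the idea behind uniqueness, compare two solutions. Wherever one has the higher reservation values, the other is slack, so the difference between their functions $\Lambda$ is concave. Combined with (E1), this forces the two reservation-value schedules to cross at a nonzero angle, and then to cross again. They must finally meet tangentially at $c=\mu$. A quantity that is monotone along successive crossings shows that this is impossible.

\paragraph{Example.} Let $n=2$, let $F$ be uniform, and let $K$ be arbitrary. Then $W(q)=(1-q)^2/2$ and $w_F(c)=c$. Put $M(c)\equiv\sup_{s\le c}s/\kappa(s)$, and define $G$ by
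\[
\big(1-q_G(c)\big)^2=M(c)/M(1/2).
\]
Conditions (E1)--(E3) hold with $\Lambda(c)=c/(2M(1/2))$. Because $M(c)/c$ is nonincreasing, $w_G\ge w_F$, and hence $r_G\le r_F$. By Proposition \ref{p:unique}, $G$ is the equilibrium.

\section{Limits of Disclosure}

Throughout this section, $F$ is atomless with support $[0,1]$. We write $G_n$ for the equilibrium with $n$ firms.

\subsection{Market Structure}

Let $s_1\equiv\inf\{s>0:K(s)>\kappa_0\}$ be the lowest casual cost. Assume $s_1<\mu$, since otherwise no casual consumer would ever search. Define
\[
\underline k\equiv\inf_{s_1<c\le\mu}\frac{\kappa(c)-\kappa_0}{c-s_1},
\qquad
\Gamma_n\equiv\max_{0<q\le1}\ \frac{1}{q^{n}}\int_0^q\big(F^{-1}(t)-\mu+s_1\big)\,dt .
\]

\begin{proposition}\label{p:paradox}(Paradox of Choice). Under $G_n$, almost all casual consumers stop at the first firm if and only if
\[
\underline k\,\Gamma_n\ge\kappa_0 .
\]
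Consequently, there is a threshold $\underline n\in\{2,3,\dots,\infty\}$ such that casual consumers search actively if and only if $n<\underline n$. The threshold is finite if and only if $s_1>0$ and $\underline k>0$.
\end{proposition}

A casual consumer can always secure $\mu-s$ by stopping at once. She receives exactly this amount when $n\ge\underline n$. When $n<\underline n$, a positive mass of casual consumers receive strictly more. Thus the paradox of choice needs neither two types nor convexity of $F^{n-1}$.

Proposition \ref{p:paradox} also sharpens Proposition 6 of \citet{BK}. They show that a no-search equilibrium exists for large $n$ when $s_1>0$ and casual costs are either discrete or have a continuous density that is positive at $s_1$. That equilibrium is in fact the only symmetric one, and their requirement on the density at $s_1$ is necessary.

\subsection{Search Technology}

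We now ask how the shape of $K$ determines disclosure in a large market. Suppose $K$ has a finite right derivative $k_0$ at zero. If infinitely many firms offered $G$, the total number of visits made by casual consumers would be
\[
N(G)\equiv\int_{(0,\infty)}\frac{dK(s)}{1-G(r_G(s)-)} .
\]
Consider the program
\begin{equation}\label{eq:P}
\min_{G\in\MPC(F)}\ N(G)-k_0\,r_G(0).\tag{P}
\end{equation}
It is linear in $r_G$. When $K$ has a continuously differentiable density $k$ on $[0,\mu]$, it amounts to maximizing $\int_0^\mu r_G(s)\,(-k'(s))\,ds$. Since $r_G(s)$ is the surplus of type $s$ in an infinite market, this is the problem of a planner who gives that type the weight $-k'(s)$.

Call $K$ \emph{regular} if $[0,\mu]$ can be divided into finitely many intervals such that $K$ is convex or concave on the interior of each. Atoms are allowed at the division points.

\begin{proposition}\label{p:limit}(Large Markets). Suppose $K$ has a finite right derivative at zero.
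\begin{itemize}
\item[(i)] Every weak limit point of $G_n$ solves \eqref{eq:P}. In particular, $G_n$ converges whenever \eqref{eq:P} has a unique solution.
\item[(ii)] If $K$ is regular, then $G_n$ converges. Its limit $G_\infty$ is the solution of \eqref{eq:P} that is best for the lowest costs, in the following sense. If $\widehat G$ is another solution and $c_0\equiv\inf\{c>0:r_{\widehat G}(c)\ne r_{G_\infty}(c)\}$, then $r_{\widehat G}\le r_{G_\infty}$ on $(c_0,c_0+\epsilon)$ for some $\epsilon>0$.
\end{itemize}
\end{proposition}

\begin{remark}\label{r:inf}
Part (ii) also holds for regular $K$ with $k_0=\infty$. In that case, \eqref{eq:P} is read as minimizing $\int\big(r_F'(s+)-r_G'(s+)\big)\,dK(s)$, taken over $s>0$, among those $G\in\MPC(F)$ that coincide with $F$ near $1$.
\end{remark}

The program can often be solved by inspection.

\begin{corollary}\label{c:tax}(Shapes of the Limit). Let $K$ be regular with $k_0<\infty$.
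\begin{itemize}
\item[(i)] $G_\infty=F$ if and only if $K$ is concave on $[0,\mu)$.
\item[(ii)] $G_\infty$ is the point mass at $\mu$ if and only if $\kappa(c)>\kappa_0+k_0c$ for all $c\in(0,\mu)$.
\item[(iii)] Suppose $K$ is continuous on $[0,\mu]$, strictly convex on $[0,m]$ and concave on $[m,\mu]$, where $0<m<\mu$. If $K(c^*)=\kappa_0+k_0c^*$ for some $c^*\in(0,\mu)$, then $G_\infty$ reveals values below $r_F(c^*)$ and pools all higher values.
\item[(iv)] If $0<s_1<\mu$, then $G_\infty$ reveals values above $v_H$ and pools all lower values, where $E_F[v\mid v<v_H]=\mu-s_1$.
\end{itemize}
\end{corollary}

Parts (ii) and (iii) cover strictly single-peaked cost densities. Part (ii) applies whenever $k_0=s_1=0$, as with lognormal casual costs. The Diamond paradox then returns in the limit, even if almost all consumers are selective. Intuitively, only a vanishing top quantile of realizations can win a selective consumer in a large market. A firm therefore tailors the rest of its signal to casual consumers, and pooling retains nearly all of them.

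\section{Concluding Remarks}

Any positive mass of selective consumers pins down the symmetric equilibrium, whatever the prior and the other search costs. Whether competition then produces transparency depends on the curvature of the cost distribution.

Some questions remain. We have not considered asymmetric equilibria or prices. Section 5 assumes an atomless prior with full support. We do not know whether $G_n$ converges when $K$ is irregular and either has no finite derivative at zero or gives \eqref{eq:P} several solutions.

\section{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}\setcounter{equation}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}\setcounter{lemma}{0}

We use two published results. In both, $X$ and $Y$ are nonempty convex subsets of Hausdorff topological vector spaces, and $X$ is compact.

\medskip\noindent\textit{Minimax Inequality \citep{Fan}.} If $\Phi:X\times X\to\mathbb R$ is quasiconcave in its first argument and lower semicontinuous in its second, then some $y\in X$ satisfies $\sup_x\Phi(x,y)\le\sup_x\Phi(x,x)$.

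\medskip\noindent\textit{Minimax Theorem \citep{Sion}.} If $\Phi:X\times Y\to\mathbb R$ is upper semicontinuous and quasiconcave in $x$, and lower semicontinuous and quasiconvex in $y$, then $\sup_x\inf_y\Phi=\inf_y\sup_x\Phi$.

\medskip
For nondecreasing $u:[0,1]\to[0,1]$, let $u^+(v)\equiv u(v+)$ for $v<1$, and $u^+(1)\equiv u(1)$. The next lemma is a form of the familiar overcutting argument.

\begin{lemma}\label{l:over} $\sup_{H\in\MPC(F)}\int u\,dH=\sup_{H\in\MPC(F)}\int u^+dH$.
\end{lemma}

\begin{proof}
Fix $H\in\MPC(F)$ and $\epsilon,\theta\in(0,1)$, and start from $(1-\epsilon)H+\epsilon F$. The part of $\epsilon F$ above $\theta$ has positive mass and a mean $t>\theta$. Pool it with the realizations $v\le\theta$ of $(1-\epsilon)H$, if there are any, sharing it in proportion to their mass. Each such $v$ moves to $(1-\tau)v+\tau t>v$, for a common $\tau\in(0,1)$. The resulting distribution is feasible and yields at least
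\[
(1-\epsilon)\Big[\int_{[0,\theta]}u^+dH+\int_{(\theta,1]}u\,dH\Big].
\]
Let $\epsilon\to0$ and $\theta\to1$. The reverse inequality follows from $u\le u^+$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:structure}}] We drop the subscript $G$ from $u$, $r$ and $w$.

\step{1} We rule out atoms in $[0,1)$. By Lemma \ref{l:over} and \eqref{eq:eq}, $\int u^+dG\le1/n=\int u\,dG$. At an atom $v<1$ we would have $u^+(v)-u(v)\ge\kappa_0(G(v)^{n-1}-T_G(v))>0$, a contradiction. It follows that $u$ is right-continuous, and hence upper semicontinuous.

\step{2} We construct a multiplier. Let $H$ range over all distributions on $[0,1]$, and $\psi$ over continuous convex functions. By \eqref{eq:eq} and Sion's theorem,
\[
\frac1n=\sup_H\inf_\psi\Big[\int(u-\psi)\,dH+\int\psi\,dF\Big]=\inf_\psi\Big[\max(u-\psi)+\int\psi\,dF\Big].
\]
So there are continuous convex $\psi_j\ge u$ with $\int\psi_j\,dF\to1/n$. Replacing $\psi_j(v)$ by $\min_{x\ge v}\psi_j(x)$, we may take them to be nondecreasing. Then $\psi_j(v)(1-F(v))\le\int\psi_j\,dF$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing convex $\phi\ge u$ that is finite on $[0,1)$. Fatou's lemma gives $\int\phi\,dF\le1/n$. Write
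\[
\phi(v)=\phi(0)+\int_{[0,1)}(v-x)^+\xi(dx)+J\cdot\mathbf 1\{v=1\},
\]
with $\xi\ge0$, $J\in[0,\infty]$, and the convention $\infty\cdot0=0$. Since $c_G\le c_F$, we have $G(\{1\})\le F(\{1\})$, and therefore
\[
1/n=\int u\,dG\le\int\phi\,dG\le\int\phi\,dF\le1/n .
\]
All of these are equalities. Hence $\phi=u$ holds $G$-a.e., $c_G=c_F$ holds $\xi$-a.e., and $J\,G(\{1\})=J\,F(\{1\})$.

\step{3} For $c\in(0,\mu]$ and $v=r(c)$, define $\Lambda(c)\equiv\int(\phi(x)-\phi(v))^+dG(x)$. Then
\[
\Lambda(c)=J\,G(\{1\})+\int_v^1\phi'(x)(1-G(x))\,dx=J\,G(\{1\})+\int_0^c\phi'(r(s))\,ds .
\]
So $\Lambda$ extends to a continuous, nonnegative, nondecreasing, concave function on $[0,\mu]$. Step 2 gives (E2) and (E3). By Lemma \ref{l:tail} and $\phi=u$ $G$-a.e.,
\begin{equation}\label{eq:gap}
\kappa(c)w(c)-\Lambda(c)=(1-G(v))\big(\phi(v)-u(v)\big)\ge0 .
\end{equation}
Since $w$ is nondecreasing, this gives ``$\ge$'' in (E1).

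Conversely, suppose $w(c)>w(0)$, and let $c'>0$ be the first point with $w(c')=w(c)$. Then $G$ has mass in every interval $(r(c'),r(c')+\epsilon)$. So \eqref{eq:gap} holds with equality along a sequence increasing to $c'$. The supremum in (E1) is therefore at least $w(c')=w(c)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:unique}}] We treat existence and uniqueness in turn.

\medskip\noindent\textbf{Existence.} We first resolve ties against the firm. For $s>0$ and $r=r_G(s)$, put
\[
\underline u^s_G(v)\equiv\max\Big\{G\big(\min\{v,r\}-\big)^{n-1},\ \eta\big(G(r-)\big)\mathbf 1\{v>r\}\Big\}.
\]
Put $\underline u^0_G(v)\equiv G(v-)^{n-1}$ for $v<1$, and $\underline u^0_G(1)\equiv\eta(G(1-))=T_G(1)$. Let $\underline u_G\equiv\int\underline u^s_G\,dK(s)$. This function is nondecreasing, and $\underline u_G\le u_G\le(\underline u_G)^+$.

The map $G\mapsto r_G(s)$ is continuous, and $(G,x)\mapsto G(x-)$ is lower semicontinuous. So each $\underline u^s_G(v)$ is lower semicontinuous in $G$. By Fatou's lemma, so is $\Phi(H,G)\equiv\int\underline u_G\,dH$. Moreover, $\Phi$ is affine in $H$, and $\Phi(G,G)\le1/n$. Fan's inequality yields $G\in\MPC(F)$ with $\Phi(H,G)\le1/n$ for all $H\in\MPC(F)$. By Lemma \ref{l:over}, $G$ satisfies \eqref{eq:eq}.

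\medskip\noindent\textbf{Uniqueness.} Let $(G_i,\Lambda_i)$, $i=1,2$, satisfy the conditions of Proposition \ref{p:structure}, with associated functions $r_i$ and $w_i$. Define
\[
h\equiv r_1-r_2,\qquad g\equiv w_1-w_2,\qquad \delta\equiv\Lambda_1-\Lambda_2,\qquad \rho(w)\equiv\frac1{1-W^{-1}(w)} .
\]
On $(0,\mu]$, the derivative $h'=\rho(w_2)-\rho(w_1)$ is continuous. It has the sign of $g$, because $\rho$ is strictly decreasing. Also $h(\mu)=g(\mu)=0$. We must show that $h\equiv0$.

For $0\le x<y\le\mu$, (E1) gives $w_i(y)=\max\{w_i(x),\sup_{(x,y]}\Lambda_i/\kappa\}$. Therefore
\begin{equation}\label{eq:B}
\min\Big\{g(x),\inf_{(x,y]}\frac\delta\kappa\Big\}\ \le\ g(y)\ \le\ \max\Big\{g(x),\sup_{(x,y]}\frac\delta\kappa\Big\}.
\end{equation}
For $x>0$ we also have
\begin{equation}\label{eq:C}
\begin{aligned}
\delta\le0\text{ on }(x,y]\text{ and }g(y)>0\quad&\Longrightarrow\quad h'(x)\ge h'(y),\\
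\delta\ge0\text{ on }(x,y]\text{ and }g(y)<0\quad&\Longrightarrow\quad h'(x)\le h'(y).
\end{aligned}
\end{equation}
Indeed, in the first case $\sup_{(x,y]}\Lambda_1/\kappa\le w_2(y)<w_1(y)$. So $w_1(x)=w_1(y)$, while $w_2(x)\le w_2(y)$. The second case is symmetric.

A \emph{lobe} is a connected component $(x,y)$ of $\{c\in(0,\mu):h(c)\ne0\}$. Thus $h(y)=0$, and $h(x)=0$ unless $x=0$. We state the claims for lobes on which $h>0$. Exchanging the indices gives the other case. On such a lobe $r_2<r_F$, so (E2) implies that \emph{$\delta$ is concave on $[x,y]$}. Call the lobe \emph{aligned} if $\delta(x)\ge0$. A lobe with $h<0$ is aligned if $\delta(x)\le0$.

\claim{1} $g(x)\ge0$. If the lobe is not aligned, then $x>0$ and $g(x)>0$.

If $h(x)=0$, then $g(x)<0$ would make $h$ negative just after $x$. If $h(x)>0$, then $x=0$ and $r_2(0)<1$, so $w_2(0)=0$. In both cases $g(x)\ge0$.

Now let $\delta(x)<0$. We cannot have both $h(x)\le0$ and $g(x)\le0$. Otherwise \eqref{eq:B} would give $g\le0$, and hence $h\le0$, just after $x$. If $x=0$, then $\Lambda_2(0)>0$. By (E3), $G_2$ has the largest feasible atom at $1$, which gives $h(0)\le0$ and $g(0)\le0$. Hence $x>0$. Then $h(x)=0$, and so $g(x)>0$.

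\claim{2} If the lobe is aligned, then $\delta(y)<0$ and $g(y)<0$.

Since $h$ returns to zero, $g(t)<0$ for some $t\in(x,y)$. By \eqref{eq:B} and $g(x)\ge0$, $\delta$ is negative somewhere in $(x,t]$. As $\delta$ is concave and $\delta(x)\ge0$, it is negative and decreasing on $[t,y]$. Then \eqref{eq:B} gives $g(y)\le\max\{g(t),\delta(t)\}<0$.

\claim{3} Every lobe is aligned.

Let $P\equiv h'\delta$. We first show that a lobe with $P(y)<0$ has $x>0$ and $P(x)\le P(y)$. Take $h>0$ on the lobe, so that $h'(y)<0<\delta(y)$. By Claim 2 the lobe is not aligned. By Claim 1, $x>0$ and $\delta(x)<0<h'(x)$. The concave function $\delta$ has a unique zero $z\in(x,y)$. By \eqref{eq:C}, $h'\le h'(x)$ on $[x,z]$ and $h'\le h'(y)$ on $[z,y]$. Hence
\[
|h'(y)|\,(y-z)\le h(z)\le h'(x)\,(z-x).
\]
Concavity gives $\delta(y)/(y-z)\le|\delta(x)|/(z-x)$. Multiplying these inequalities yields $|P(y)|\le|P(x)|$, as required.

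Suppose some lobe is not aligned. Its left endpoint $x_0>0$ has $P(x_0)<0$. Since $h'(x_0)\ne0$, this point is the right endpoint of another lobe. Iterating, we obtain consecutive zeros $x_0>x_1>\cdots$ of $h$ with $P(x_j)\le P(x_0)<0$. Let $x_\infty\ge0$ be their limit. Because $g(x_j)$ alternates in sign, $w_1(x_\infty)=w_2(x_\infty)$.

If this common value is positive, then $h'(x_j)\to0$, so $P(x_j)\to0$. Suppose it is zero, and let $\underline w_j\equiv\min_iw_i(x_j)\to0$. At $x_j$ the signs of $g$ and $\delta$ are opposite, so the solution with the smaller $w_i$ has the larger $\Lambda_i$. Since $0\le\Lambda_i\le\kappa w_i\le w_i$, we get $|\delta(x_j)|\le\underline w_j$. Thus $|P(x_j)|\le\underline w_j\rho(\underline w_j)$. This tends to zero, because $W(q)/(1-q)\le1-q^{n-1}$. Both cases contradict $P(x_j)\le P(x_0)<0$.

\claim{4} There are no lobes.

Suppose there is one. By Claims 2 and 3, $g$ and $\delta$ are nonzero and have the same sign at its right endpoint. That endpoint is therefore smaller than $\mu$, and a lobe of the opposite sign begins there. Iterating, we obtain consecutive zeros $y_0<y_1<\cdots$ of $h$, at each of which $g\delta>0$. Their limit $y_\infty\le\mu$ has $h'(y_\infty)=0$, since $h'(y_j)$ alternates in sign.

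On $[y_0,y_\infty)$ we have $\min_iw_i<1/n$. There we can write $h'=\omega g$, where
\[
\omega\equiv\int_0^1\big|\rho'(tw_1+(1-t)w_2)\big|\,dt\in(0,\infty).
\]
With $q=W^{-1}(w)$, we have $|\rho'(w)|=[(n-1)(1-q)^3q^{n-2}]^{-1}$. Hence
\[
\frac{d}{dw}\log|\rho'(w)|=\frac{1}{(n-1)(1-q)q^{n-2}}\Big(\frac{n-2}{q}-\frac3{1-q}\Big).
\]
For $w\ge\min_iw_i(y_0)>0$, the value $q$ stays away from $1$, so this derivative is at least $-B$ for some $B\ge0$. Put $m\equiv\exp(B(w_1+w_2))$. Then $m$ and $m\omega$ are both nondecreasing on $[y_0,y_\infty)$. Define
\[
\Pi(c)\equiv\int_0^{|\delta(c)|}\min\{\kappa(c)|g(c)|,\,t\}\,dt,\qquad E\equiv\kappa\,m\,\omega\,\Pi .
\]
Then $E(y_0)>0$, and $E(y_j)\le m(y_j)\,|h'(y_j)\delta(y_j)|\to0$. We reach a contradiction by showing that $E(y_j)\le E(y_{j+1})$.

Let $(x,y)=(y_j,y_{j+1})$, with $h>0$ on it. Then $\delta$ and $g$ are positive at $x$ and negative at $y$. Let $z$ be the zero of $\delta$ in $(x,y)$. By concavity,
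\[
\sigma_x\equiv\frac{\delta(x)}{z-x}\ \le\ \sigma_y\equiv\frac{|\delta(y)|}{y-z}.
\]

For $c\in[x,z]$, concavity gives $\delta\ge\sigma_x(z-c)$ on $[x,c]$. So \eqref{eq:B} implies
\begin{equation}\label{eq:left}
\kappa(y)\,g(c)\ge\min\{\kappa(x)g(x),\ \sigma_x(z-c)\}\ge0 .
\end{equation}

For $c\in[z,y]$, the function $\delta$ is decreasing, and $|\delta(c)|\le\sigma_y(c-z)$. Apply \eqref{eq:B} on $[z,c]$, using $g(z)\ge0$, to get $-\kappa(x)g(c)\le|\delta(c)|$. Apply it on $[c,y]$ to get $\kappa(y)|g(y)|\ge\min\{-\kappa(y)g(c),|\delta(c)|\}$. When $g(c)<0$, this minimum is at least $-\kappa(x)g(c)$. Whatever the sign of $g(c)$, it follows that
\begin{equation}\label{eq:right}
-\kappa(x)\,g(c)\le\min\{\kappa(y)|g(y)|,\ \sigma_y(c-z)\}.
\end{equation}

Finally, $\omega\ge m(x)\omega(x)/m(z)$ on $[x,z]$, and $\omega\le m(y)\omega(y)/m(z)$ on $[z,y]$. Integrating \eqref{eq:left} and \eqref{eq:right} gives
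\[
\frac{m(x)\omega(x)\Pi(x)}{m(z)\kappa(y)\sigma_x}\ \le\ \int_x^z\omega g=h(z)=-\int_z^y\omega g\ \le\ \frac{m(y)\omega(y)\Pi(y)}{m(z)\kappa(x)\sigma_y}.
\]
Therefore $E(x)\le(\sigma_x/\sigma_y)E(y)\le E(y)$, which proves Claim 4.

\medskip
Thus $h\equiv0$ and $G_1=G_2$. An equilibrium exists, and by Proposition \ref{p:structure} it is this unique solution.
\end{proof}

\paragraph{Preliminaries for Section 5.} From now on, $F$ is atomless with support $[0,1]$. Then $r_F$ is strictly convex and continuously differentiable on $(0,\mu]$. It satisfies $r_F'(\mu)=-1$, and $r_F(c)>\mu-c$ for $c<\mu$. For $G\in\MPC(F)$, convexity and $\mu-c\le r_G(c)\le r_F(c)$ imply the following.
\begin{itemize}
\item[(T)] If $r_G(c)=r_F(c)$ at some $c\in(0,\mu]$, then $r_G$ is differentiable at $c$ (from the left if $c=\mu$), and $r_G'(c)=r_F'(c)$.
\end{itemize}
In equilibrium, $w(0)=\Lambda(0)=0$. A \emph{record point} is a $c>0$ such that $w(s)<w(c)$ for all $s<c$. By (E1) and the left-continuity of $\kappa$, we have $\Lambda=\kappa w$ at every record point.

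\begin{proof}[\textbf{Proof of Proposition \ref{p:paradox}}]
Write $G=G_n$. Almost all casual consumers stop at once if and only if $w(s_1)=1/n$. If $s_1=0$, this fails, and $\Gamma_n=0$. So let $s_1>0$.

On $(0,s_1]$ we have $\kappa=\kappa_0$, so (E1) gives $\Lambda=\kappa_0w$. The derivative of $W$ with respect to $q^{n-1}$ is $-(1-q)$, and $c_G'=-(1-G)$. Hence
\begin{equation}\label{eq:slope}
\frac{d}{dv}G(v)^{n-1}=\frac{\Lambda'(c_G(v))}{\kappa_0}\qquad\text{for almost all }v\in(r(s_1),r(0)).
\end{equation}

\step{1} Suppose $w(s_1)=1/n$. Then $r(c)=\mu-c$ on $[s_1,\mu]$, so there is a slack interval $(a,\mu)$ with $a<s_1$. Let $\lambda$ be the slope of $\Lambda$ on it. Since $n\Lambda(s_1)=\kappa_0$ and $n\Lambda\le\kappa$, we have $n\lambda\le\underline k$.

Let $q\equiv G(r(a))$. If $a>0$, then $q=F(r(a))>0$ by (T), and if $a=0$, then $q=1$. In both cases $\int_0^qG^{-1}=\int_0^qF^{-1}$. By \eqref{eq:slope}, $\lambda>0$ and $G^{-1}(t)=\mu-s_1+\kappa_0t^{n-1}/\lambda$ on $(0,q)$. Integrating gives $\Gamma_n\ge\kappa_0/(n\lambda)$. Hence $\underline k\,\Gamma_n\ge\kappa_0$.

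\step{2} Suppose $w(s_1)<1/n$. Let $c>s_1$ be the first point at which $w=1/n$. It is a record point, so $n\Lambda(c)=\kappa(c)\ge\kappa_0+\underline k(c-s_1)$. Also $n\Lambda(s_1)<\kappa_0$. By concavity, $k'\equiv n\Lambda'(s_1-)>\underline k$. Then \eqref{eq:slope} gives
\[
G^{-1}(t)\le\min\{G^{-1}(t),r(s_1)\}+n\kappa_0t^{n-1}/k' .
\]
The first term on the right is nondecreasing in $t$, and its integral over $[0,1]$ is $\mu-s_1$. So for every $q$,
\[
\int_0^qF^{-1}\le\int_0^qG^{-1}\le q(\mu-s_1)+\kappa_0q^n/k' .
\]
Thus $\Gamma_n\le\kappa_0/k'$, and $\underline k\,\Gamma_n<\kappa_0$.

\step{3} The integral in the definition of $\Gamma_n$ equals $s_1>0$ at $q=1$, so it is positive at some $q<1$. Hence $\Gamma_n$ is nondecreasing in $n$ and tends to infinity. The claims about $\underline n$ follow.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:limit}}]
For $G\in\MPC(F)$, let $\nu_G$ be the measure $r_G''$ on $(0,\mu)$. By (T),
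\[
r_G(s)=\mu-s+\int(c-s)^+\nu_G(dc),\qquad \frac1{1-G(r_G(s)-)}=1+\nu_G\big((s,\mu)\big).
\]
Put $\Delta(c)\equiv\kappa(c)-\kappa_0-k_0c$. By Fubini's theorem, the objective in \eqref{eq:P} equals a constant plus $\int\Delta\,d\nu_G$. This integral is finite, because $\Delta(c)=O(c)$.

Let $r_n,q_n,w_n,\Lambda_n$ be associated with $G_n$, and put $L_n\equiv n\Lambda_n$ and $\gamma_n\equiv1-nw_n$. The function $\gamma_n$ is nonincreasing. Since $1-nW(q)=q^{n-1}(n-(n-1)q)$,
\begin{equation}\label{eq:gamma}
q_n^{n-1}\le\gamma_n\le n\,q_n^{n-1}.
\end{equation}
Also $q_n(c)\le1-c$, so $\gamma_n\to0$ uniformly away from $0$. By (E1),
\begin{equation}\label{eq:sand}
\kappa-L_n\ge\kappa_0\gamma_n\ \text{ on }[0,\mu],\qquad \kappa-L_n\le\gamma_n\ \text{ at record points of }G_n .
\end{equation}

Let $G$ be a limit point, with $r=r_G$ and $\nu=\nu_G$. Pass to a subsequence along which $G_n\to G$ and $L_n\to L$ locally uniformly on $(0,\mu)$. Extend the nondecreasing concave function $L$ continuously to $[0,\mu]$. Then $r_n\to r$ locally uniformly on $(0,\mu]$, and $q_n\to1+1/r'$ wherever $r'$ exists.

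\step{1} We record the basic properties of $L$. By (E1), $\kappa_0(1-\gamma_n)\le L_n\le\kappa$. So $L\le\kappa$ and $L(0)=\kappa_0$. On each compact subinterval of a slack interval of $G$, the function $L_n$ is eventually affine. Hence $L$ is affine on slack intervals of $G$.

Let $C\equiv\{c\in(0,\mu):L(c)=\kappa(c)\}$. This set is relatively closed, because $\kappa$ is lower semicontinuous. Every neighborhood of a point of $\supp\nu$ contains a record point of $G_n$ for large $n$. By \eqref{eq:sand} and lower semicontinuity, $\supp\nu\subseteq C$.

\step{2} We show that $L'(0)=k_0$. Step 1 gives $L'(0)\le k_0$, with equality if $\supp\nu$ accumulates at $0$.

Suppose instead that $\nu$ vanishes near $0$. Then $G$ has an atom $p>0$ at $r(0)$. As $F$ is atomless, $r(0)<1$, so $G$ has a slack interval $(0,b)$. Let $x_n$ be the left endpoint of the slack interval of $G_n$ that contains $b/2$. Then $x_n\to0$, and for each $c\in(0,b)$, $L_n$ is eventually affine on $[x_n,c]$. Either $x_n=0$ or $r_n(x_n)=r_F(x_n)$. By (T), $q_n(x_n)\to1$.

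Let $y_n$ be the first point at which $q_n=1-p/2$. It is a record point, and eventually $y_n>x_n$. Since $q_n(t)\to1-p$ for small $t>0$, we have $y_n\to0$. For such $t$ we also have $r_n(y_n)\le r_n(t)+2t/p$, so $\limsup r_n(y_n)\le r(0)<1$. If $x_n>0$, convexity of $r_n$ gives
\[
\frac{x_n}{y_n-x_n}\le\frac{1-r_F(x_n)}{r_F(x_n)-r_n(y_n)} .
\]
Hence $x_n/y_n\to0$. By \eqref{eq:gamma}, $\gamma_n(y_n)=o(\gamma_n(x_n))$. So \eqref{eq:sand} implies
\begin{equation}\label{eq:top}
L_n(y_n)-L_n(x_n)\ge\kappa(y_n)-\kappa(x_n)+(\kappa_0-o(1))\,\gamma_n(x_n).
\end{equation}
Divide by $y_n-x_n$. The slope of $L_n$ on $[x_n,b/2]$ is at least $k_0-o(1)$, so $L'(0)\ge k_0$.

\step{3} We prove part (i). Let $\pi$ be the measure $-L''$ on $(0,\mu)$. By Steps 1 and 2, $\kappa_0+k_0c-L(c)=\int(c-s)^+\pi(ds)$. Take any $\widehat G\in\MPC(F)$, with associated $\hat r$ and $\hat\nu$. Then
\begin{equation}\label{eq:dual}
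\int\Delta\,d\hat\nu=\int(\kappa-L)\,d\hat\nu+\int(r_F-\hat r)\,d\pi-\int\big(r_F(s)-\mu+s\big)\pi(ds).
\end{equation}
The last term does not depend on $\widehat G$. The first two are nonnegative, and by Step 1 they vanish when $\widehat G=G$. So $G$ solves \eqref{eq:P}. Moreover, $\widehat G$ is a solution if and only if
\begin{equation}\label{eq:cs}
\supp\hat\nu\subseteq C\qquad\text{and}\qquad\hat r=r_F\text{ on }\supp\pi .
\end{equation}

\step{4} From now on, $K$ is regular. Put $A_n\equiv L-L_n$. By \eqref{eq:sand}, $A_n\ge\kappa_0\gamma_n$ on $C$, and $A_n\le\gamma_n$ at record points. Let $(a,b)$ be a slack interval of $G$, and let $z\in[a,b)$ satisfy one of the following:
\begin{itemize}
\item[($\alpha$)] $z\in\supp\nu$ and $C\cap(a,z)\ne\varnothing$;
\item[($\beta$)] $z=a=0$ and $\nu$ vanishes near $0$.
\end{itemize}
We show that there are $\epsilon_n>0$ such that, for every $c\in(z,b)$,
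\begin{equation}\label{eq:drop}
\gamma_n(c)=o(\epsilon_n)\qquad\text{and}\qquad\limsup_n A_n(c)/\epsilon_n<0 .
\end{equation}
In particular, $C\cap(z,b)=\varnothing$.

In case ($\alpha$), fix $x\in C\cap(a,z)$, and set $x_n=x$ and $\epsilon_n=\gamma_n(x)$. Given $c$, fix $z'\in(z,c)$. Since $z\in\supp\nu$, we have $\limsup q_n(z')<\liminf q_n(x)$. By \eqref{eq:gamma}, $\gamma_n(z')=o(\epsilon_n)$. Let $y_n\in(x,z']$ be the record point with $\gamma_n(y_n)=\gamma_n(z')$. Then
\begin{equation}\label{eq:two}
A_n(y_n)\le\gamma_n(y_n)=o(\epsilon_n),\qquad A_n(x_n)-A_n(y_n)\ge(\kappa_0-o(1))\,\epsilon_n .
\end{equation}

In case ($\beta$), take $x_n$ and $y_n$ from Step 2, and set $\epsilon_n=\gamma_n(x_n)$. On $[0,b]$ we have $L(c)=\kappa_0+k_0c$, so $\Delta=\kappa-L\ge0$. Near $0$, the function $\Delta$ is convex or concave, and $\Delta(0)=\Delta'(0)=0$. It is therefore nondecreasing near $0$. So \eqref{eq:top} again gives \eqref{eq:two}.

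In both cases, $A_n$ is eventually affine on $[x_n,c]$. Also $0<y_n-x_n\le1$, and $c-y_n$ stays bounded away from zero. Extrapolating \eqref{eq:two} to $c$ proves \eqref{eq:drop}.

\step{5} We show that $G$ has finitely many slack intervals. By case ($\alpha$), a point of $\supp\nu$ in a slack interval $(a,b)$ is the smallest or the largest point of $C\cap(a,b)$. So $\nu$ has at most two points of support there. In particular, ($\beta$) applies whenever $a=0$.

Each such point is a boundary point of $C$ near which $L$ is affine. Where $K$ is concave, a nonnegative concave $\kappa-L$ with an interior zero vanishes nearby, so no such point exists. On an interval where $K$ is convex, $\kappa-L$ is convex and its zero set is an interval, so there are at most two. Adding the division points, the total is finite.

Every slack interval with $a>0$ contains one of these points. Otherwise $r$ would be a line tangent to the strictly convex $r_F$ at both $a$ and $b$. So the slack intervals are finite in number. It follows that just to the right of any point, $r$ either equals $r_F$ or is affine.

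\step{6} We show that $G$ has the property stated in part (ii). Suppose it fails for a solution $\widehat G$, and put $h\equiv\hat r-r$. Just to the right of $c_0$, $r$ cannot equal $r_F$. So $r$ is affine there, and $h$ is convex. Hence $h>0$ on some interval $(c_0,c_0+\epsilon)$. Let $(a,b)$ be the slack interval of $G$ that contains it.

We first find a point $z$ to which Step 4 applies. If $a=0$, take $z=0$. Suppose $a>0$. Since $h(c_0)=0\ge h(b)$, the function $h$ is not convex on the lobe that begins at $c_0$. As $h''=\hat\nu-\nu$, there is $z\in\supp\nu\cap(c_0,b)$ with $h(z)>0$. By (T), $h(a)=h'(a)=0$, so $h$ is not concave on $[a,z]$. Thus $\hat\nu$ has mass in $(a,z)$, and \eqref{eq:cs} gives ($\alpha$).

In either case $C\cap(z,b)=\varnothing$. So $r$ and $\hat r$ are affine on $[z,b]$, and $h$ is positive somewhere in $[z,b)$. The line $r$ is tangent to $r_F$ at $b$. By (T), the different line $\hat r$ must satisfy $\hat r(b)<r_F(b)$. Hence $b<\mu$ and, by \eqref{eq:cs}, $b\notin\supp\pi$.

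Let $b'$ be the first point of $\supp\pi\cup\{\mu\}$ beyond $b$. Then $L$ is affine on $(a,b')$, and both $r$ and $\hat r$ are tangent to $r_F$ at $b'$. Let $d$ be the largest minimizer of $h$ on $[z,b']$. Then $d\in[b,b')$ and $h(d)<0$. The function $h$ is not concave in any neighborhood of $d$, so $d\in\supp\hat\nu\subseteq C$.

Fix $c\in(z,b)$. By \eqref{eq:drop}, $A_n(c)\le-\theta\epsilon_n$ for some $\theta>0$ and all large $n$. Also $A_n(d)\ge0$, and $A_n$ is convex on $(a,b')$. Therefore
\[
A_n(t)\ge\theta\epsilon_n(t-d)\qquad\text{for }t\in(d,b').
\]
At a record point $t>c$, however, $A_n(t)\le\gamma_n(c)=o(\epsilon_n)$. So each compact subinterval of $(d,b')$ is eventually free of record points, and $\nu((d,b'))=0$. On $[d,b']$, then, $r$ is the tangent line to $r_F$ at $b'$. The convex function $\hat r$ has the same tangent, so $h(d)\ge0$. This is a contradiction.

\step{7} Two distinct solutions cannot both have the property in part (ii). Their reservation values would agree just to the right of $c_0$, contrary to its definition. So the limit point is unique, and $G_n$ converges.
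\end{proof}

\begin{proof}[\textbf{Proof of Remark \ref{r:inf}}]
Here $K$ is concave near $0$. Step 1 is unchanged. If $\nu$ vanished near $0$, then \eqref{eq:top} would make the slope of $L_n$ on $[x_n,b/2]$ diverge, contradicting $0\le L_n\le1$. So $\supp\nu$ accumulates at $0$. By case ($\alpha$) of Step 4, no slack interval begins at $0$. By Step 5, $r=r_F$ near $0$, and hence $L=\kappa$ near $0$.

Let $\widehat G$ coincide with $F$ near $1$. Then $\hat r-r_F$ vanishes near $0$ and has zero value and slope at $\mu$. Integration by parts shows that the objective equals
\[
\int\kappa\,d(\hat\nu-\nu_F)=\int(\kappa-L)\,d\hat\nu+\int(r_F-\hat r)\,d\pi-\int(\kappa-L)\,d\nu_F .
\]
This identity replaces \eqref{eq:dual} and again yields \eqref{eq:cs}. Steps 6 and 7 then apply unchanged.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:tax}}]
By Proposition \ref{p:limit}(ii), if one solution of \eqref{eq:P} has pointwise higher reservation values than all others, then it is $G_\infty$. Note also that \eqref{eq:dual} holds for any nondecreasing concave $L\le\kappa$ with $L(0)=\kappa_0$ and $L'(0)=k_0$.

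(i) If $K$ is concave on $[0,\mu)$, then \eqref{eq:dual} with $L=\kappa$ shows that $F$ is a solution. So $G_\infty=F$. Conversely, if $G_\infty=F$, then $\supp\nu=(0,\mu)$. By Step 1, $\kappa=L$ is concave.

(ii) If $\Delta>0$ on $(0,\mu)$, the only solution has $\nu=0$, which is the point mass at $\mu$. Conversely, if the limit has $\nu=0$, then $(0,\mu)$ is slack and $L(c)=\kappa_0+k_0c$. Case ($\beta$) of Step 4 gives $C=\varnothing$, so $\Delta>0$ on $(0,\mu)$.

(iii) Here $\Delta>0$ on $(0,c^*)$ and $\Delta<0$ on $(c^*,\mu]$. Take $L(c)=\min\{K(c),\kappa_0+k_0c\}$, which is concave and has a kink at $c^*$. The stated distribution has $r=r_F$ on $[c^*,\mu]$, and $r$ is the tangent line at $c^*$ on $[0,c^*]$. It makes the first two terms of \eqref{eq:dual} vanish, so it is a solution. Any other solution is affine on $[0,c^*]$ and equals $r_F$ at $c^*$. By (T), it agrees with $r$ on $[0,c^*]$, and it lies weakly below $r$ elsewhere.

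(iv) Here $k_0=0$, $\Delta=0$ on $(0,s_1]$, and $\Delta>0$ beyond $s_1$. So the solutions are the feasible distributions with $r(c)=\mu-c$ on $[s_1,\mu]$. The largest such $r$ follows $r_F$ up to the point whose tangent passes through $(s_1,\mu-s_1)$, and then follows that tangent to $s_1$. This is the stated distribution.
\end{proof}

\end{document}
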